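\documentclass[pra,reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hom}{\mathrm{Hom}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Refined charge and classification of moving monopoles, rings, and knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify configurations of monopoles and arbitrarily knotted and linked line defects whose cores may move but may not cross or reconnect. Motion redistributes Cheshire charge, so this problem differs from the classification with fixed cores. We construct a conserved quantity that refines the total charge by a class in twisted group homology. Together with the monodromy group, the module generated by the charges, and the local species of the defects, it is a complete invariant for every order parameter space once neutral rings are added. For compact homogeneous spaces no added rings are needed above an explicit threshold, whose dependence on the charges is optimal. We deduce the classification of any number of monopoles and unlinked rings in nematics, polar condensates, and $^3$He-A, and exhibit a gauge theory with a conserved $\Zb_2$ charge that the species and the total charge do not detect.
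\end{abstract}

\maketitle

\section{Introduction}

Homotopy theory explains why defects in liquid crystals, superfluids, and gauge theories persist \cite{Mermin}. If $X$ is the order parameter space, a line defect carries a vorticity in $\pi_1(X)$ and a monopole carries a charge in $\pi_2(X)$. The two interact. A monopole that passes through an Alice ring emerges with a different charge and leaves the difference on the ring as Cheshire charge \cite{BLP,Kobayashi,ACMK}.

The classification of fields around \emph{fixed} cores is well developed. Monopoles were treated in Ref.~\cite{VM} and a single ring in Ref.~\cite{NHM}. Annala and M\"ott\"onen \cite{AM} showed that a system of monopoles and unknotted, unlinked rings is determined by its charges and vorticities, up to a simultaneous action of $\pi_1(X)$, and they left knotted cores open. Fixed knots and links in nematics were classified by Machon and Alexander \cite{MA}, and general fixed cores can be handled by obstruction theory \cite{Olum,AP}. A separate line of work lets cores cross and reconnect, and records only $\pi_1$ data \cite{AZM,NKTK,ZA}.

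However, these results do not tell us when one configuration can be turned into another by moving the defects. Reference \cite{AM} identifies this question with the one for fixed cores, since an isotopy of the cores can be undone by an ambient isotopy. But a motion that returns the cores to their original positions may change the homotopy class of the field. For example, two nematic rings with charges $(q,1-q)$, $q\in\Zb$, give infinitely many classes with fixed cores, and we will see that they are all related by motions. The correct objects are the orbits of the motion group of the cores. Generators of this group are known \cite{BB}, as is its action for unlinked rings \cite{BFM,DFM,PS}. To our knowledge, its orbits on fields have not been determined.

In this article, we give complete invariants for these orbits, allowing arbitrary knots and links. The main ingredient is a refinement of the total charge. Theorem \ref{MainThm} classifies the configurations whose defects generate the monodromy group sufficiently many times over, with an explicit bound. Theorem \ref{StableThm} shows that, with no hypothesis on $X$ or on the defects, the invariants are complete up to the addition of neutral rings. The model for these statements is the Conway--Parker theorem and its lifting invariant for braid group orbits \cite{FV,Wood}, although we use neither. Our algebraic arguments are in the tradition of the stable range theorems of Bass \cite{Bass} and the lifting lemma of Gasch\"utz \cite{Gaschutz}.

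Throughout, $(X,x)$ is a path-connected pointed space, $G=\pi_1(X,x)$, and $A=\pi_2(X,x)$. Section \ref{MotionSect} describes the effect of motions on fields, Section \ref{InvSect} defines the invariants, and Section \ref{ClassSect} proves that they are complete. Section \ref{ExSect} treats physical examples and the optimality of the bound. Appendix \ref{PushSect} contains a topological lemma, and Appendix \ref{AlgSect} contains the algebra.

\section{Motion of defects and transfer of charge}\label{MotionSect}

In this section, we reduce the classification to the study of explicit moves.

The medium fills a ball $B$ with a basepoint $*\in\partial B$. A \emph{core} $K$ is the disjoint union of a smooth link and a finite set in the interior of $B$. A \emph{configuration} is a pointed map $\Psi$ from $C=B\setminus K$ to $X$. When convenient, we remove an open tubular neighborhood of $K$ to make $C$ compact. A \emph{motion} is a smooth isotopy of $B$ that starts at the identity and fixes $\partial B$. Two configurations are \emph{equivalent}, $\Psi\sim\Psi'$, if a motion carries one to the other up to pointed homotopy. The field on $\partial B\setminus\{*\}$ is free to vary. Forgetting the basepoint amounts to a further quotient by the simultaneous action of $G$, as in Ref.~\cite{AM}.

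\subsection{Fixed cores}

A core splits into \emph{pieces} $K_1,\dots,K_n$, each a point or a nonsplit link, and the pieces are unique up to isotopy and order. After a motion they lie in disjoint round balls $B_i$. With $C_i=B_i\setminus K_i$, we have
\begin{equation}
C\simeq\bigvee_i C_i,\qquad \pi:=\pi_1(C)=\pi_1(C_1)*\cdots*\pi_1(C_n).
\end{equation}
The pointed homotopy class of $\Psi$ is therefore a list $(f_1,\dots,f_n)$ of one-piece configurations. The \emph{charge} $q_i\in A$ of $f_i$ is its class on $\partial B_i$, and the \emph{total charge} is $Q=\sum_iq_i$. We write $\rho:\pi\to G$ for the homomorphism induced by $\Psi$.

Let $Y$ be a compact connected oriented 3-manifold with nonempty boundary. It has the homotopy type of a 2-complex. By obstruction theory \cite{Olum} and duality, the pointed classes of maps $Y\to X$ inducing a given $\rho$ are acted on freely and transitively by
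\begin{equation}\label{TorsorEq}
H^2(Y;A)\cong H_1(Y,\partial Y;A),
\end{equation}
with coefficients twisted by $\rho$. The action is natural, and the difference of two maps that agree on the 1-skeleton is represented by their difference cochain. Physically, a relative 1-cycle inserts a nonsingular tube of skyrmion flux. We fix the sign in \eqref{TorsorEq} so that the class of the field on a boundary sphere, with the boundary orientation, changes by the part of the boundary of the cycle that lies on that sphere.

Write $I_\Gamma$ for the augmentation ideal of the group ring $\Zb\Gamma$. Tubes with both ends on $\partial B$ are described by
\begin{equation}
H_1(C,*;A)=I_\pi\otimes_{\Zb\pi}A=\bigoplus_i I_{\pi_1(C_i)}\otimes_{\Zb\pi_1(C_i)}A .
\end{equation}
For $t=(t_i)$ in this group, the resulting configuration is $\Psi+t=(f_i+t_i)_i$. The element $(w-1)\otimes m$ is a tube of flux $m$ along the loop $w$, and it changes the total charge by $(\rho(w)-1)m$.

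\subsection{Moving cores}

A \emph{slide} shrinks a ball $B_i$, carries it around a loop in the complement of the other pieces, and restores it. We use the following form of a theorem of Boyd and Bregman \cite[Theorem A]{BB}: the motion group of a split link in $\mathbb{R}^3$ is generated by slides, motions of single pieces inside their balls, and interchanges of isotopic pieces.

\begin{prop}\label{MovesProp}
Two configurations are equivalent if and only if they are related by reordering the pieces, replacing pieces by equivalent ones, and the moves
\begin{equation}\label{SlideEq}
\begin{aligned}
f_i&\mapsto\rho(w)f_i,\\
f_j&\mapsto f_j-\big[(w-1)\otimes q_i\big]_j\quad(j\neq i),
\end{aligned}
\end{equation}
where $w$ lies in the free product of the $\pi_1(C_j)$ with $j\ne i$. Moreover,
\begin{equation}\label{InfEq}
\Psi\sim\Psi+(w-1)\otimes Q\qquad\text{for all }w\in\ker\rho .
\end{equation}
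\end{prop}

\begin{proof}
The theorem of Boyd and Bregman remains true in the presence of points. Indeed, a motion that is trivial on the link comes from a loop of point configurations in the link complement. In three dimensions, such a loop is a product of interchanges and slides of single points.

A slide of $B_i$ is the identity on $B_i$ and prefixes $w$ to the path joining $B_i$ to $*$. This gives the first line of \eqref{SlideEq}. The second is Lemma \ref{PushLem} for $Y=C\setminus\mathrm{int}\,B_i$, where $\partial B_i$ with the boundary orientation has charge $-q_i$.

For \eqref{InfEq}, regard $B$ as the complement of a ball in $S^3$, and push that ball around $w$. We obtain a diffeomorphism of $B$ fixing $K$ and $\partial B$. It is the end of a motion, because the group of diffeomorphisms of $B$ fixing $\partial B$ is connected \cite{Cerf}. Lemma \ref{PushLem} computes its effect relative to an auxiliary basepoint. Returning to $*$ changes the result by the action of $\rho(w)^{\pm1}=1$.
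\end{proof}

For an unknot, $C_i\simeq S^1\vee S^2$, so a ring is a pair $(g,q)\in G\times A$. Its motions can only invert $g$. When ring $i$ passes through ring $j$, Eq.~\eqref{SlideEq} is the familiar rule \cite{BLP,AM,DFM}
\begin{equation}\label{RingEq}
\begin{aligned}
(g_i,q_i)&\mapsto(g_jg_ig_j^{-1},\,g_jq_i),\\
q_j&\mapsto q_j+(1-g_j)q_i .
\end{aligned}
\end{equation}
A monopole transforms like a ring with $g=1$.

\section{Species and the refined charge}\label{InvSect}

In this section, we construct the conserved quantities. The \emph{monodromy group} of $\Psi$ is $H=\rho(\pi)$. Its \emph{charge module} $M\subset A$ is the $H$-submodule generated by the $q_i$. Both are invariants by Proposition \ref{MovesProp}. We put
\begin{equation}
R=\Zb H,\qquad I=I_H,\qquad W=I\otimes_RM .
\end{equation}
Tensoring $0\to I\to R\to\Zb\to0$ with $M$ gives the exact sequence
\begin{equation}\label{WEq}
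0\to H_1(H;M)\to W\xrightarrow{\ \partial\ }IM\to0 .
\end{equation}
An element of $W$ records a transfer of charge, and $\partial$ retains only the net amount transferred.

Fix $H$ and $M$. Consider one-piece configurations $f$ whose monodromy lies in $H$ and whose charge $q$ lies in $M$. We allow three operations on them, each with a \emph{weight} in $W$:
\begin{enumerate}
\item[(a)] a motion, of weight $0$;
\item[(b)] $f\mapsto hf$ with $h\in H$, of weight $(h-1)\otimes q$;
\item[(c)] $f\mapsto f+t$, where $t=\sum(w-1)\otimes m$ has coefficients in $M$, of weight $\rho_*t=\sum(\rho(w)-1)\otimes m$.
\end{enumerate}
Each operation is undone by one of the same kind and opposite weight. The weight of a chain of operations is the sum of the weights, and its image under $\partial$ is the change of charge.

\begin{lem}\label{NormalLem}
Any chain can be replaced by a motion followed by $f\mapsto hf+t$, without changing its endpoints or its weight.
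\end{lem}

\begin{proof}
By naturality, motions can be moved past (b) and (c). Two operations of the same kind combine into one. For (b), the weights agree because
\[
(h'h-1)\otimes q=(h-1)\otimes q+(h'-1)\otimes hq .
\]
Finally, $h[f+(w-1)\otimes m]=hf+(w-1)\otimes hm$. With $g=\rho(w)$, both sides have weight $(h-1)\otimes q+h(g-1)\otimes m$.
\end{proof}

\begin{defn}
Two one-piece configurations have the same \emph{species} if a chain joins them. For a configuration $\Psi$, let $N\subset H_1(H;M)$ be the subgroup generated by the weights of closed chains starting at its pieces. Suppose that $\Psi'$ has the same $H$ and $M$ as $\Psi$, and the same species counted with multiplicity. Match the pieces of $\Psi$ with those of $\Psi'$, and join matched pieces by chains. The \emph{refined charge}
\[
\delta(\Psi,\Psi')\in W/N
\]
is the sum of the weights of these chains.
\end{defn}

The weights of closed chains at $f$ form a group that depends only on the species of $f$. Routing all chains through one reference member of each species shows that $\delta$ depends on neither the chains nor the matching. It satisfies
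\[
\delta(\Psi,\Psi'')=\delta(\Psi,\Psi')+\delta(\Psi',\Psi''),\qquad\partial\delta=Q'-Q .
\]

For monopoles and rings, these data are explicit. The species of a monopole is the $H$-orbit of its charge $q$, and its contribution to $N$ consists of the elements $(h-1)\otimes q$ with $hq=q$. The species of a ring $(g,q)$ is the $H$-orbit of the pair $(g^{\pm1},\,q\bmod(g-1)M)$. By Lemma \ref{NormalLem}, a \emph{neutral ring} $(g,0)$ contributes to $N$ the elements
\begin{equation}\label{NeutralEq}
(g-1)\otimes m,\qquad m\in M,\quad gm=m .
\end{equation}

\begin{prop}\label{InvProp}
Equivalent configurations have the same $H$, $M$, and species, and their refined charge is zero.
\end{prop}

\begin{proof}
A slide \eqref{SlideEq} applies (b) to piece $i$, with weight $(\rho(w)-1)\otimes q_i$. It applies (c) to the other pieces, with the opposite total weight. The remaining moves have weight zero.
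\end{proof}

\section{Classification of configurations}\label{ClassSect}

In this section, we show that there are no further invariants. We say that a set of pieces \emph{generates} $H$ if their groups $\rho(\pi_1(C_i))$ together generate $H$.

\begin{thm}\label{MainThm}
Let $\Psi$ have monodromy group $H$ and charge module $M$. Assume that $M$ is generated by $d\ge1$ elements as an abelian group, and that every generating set of $H/\mathrm{center}(H)$ contains a generating subset with at most $\ell$ elements. Suppose that $\Psi$ contains
\begin{equation}\label{BoundEq}
k\ge\max(d+2,\ \ell+1)
\end{equation}
disjoint sets of pieces, each of which generates $H$.

Then $\Psi'\mapsto\delta(\Psi,\Psi')$ is a bijection from the equivalence classes of configurations with the same $H$, $M$, and species as $\Psi$ onto $W/N$. The classes that also have the same total charge as $\Psi$ correspond to $H_1(H;M)/N$.
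\end{thm}

For abelian $H$ we may take $\ell=0$. If $X$ is the quotient of a compact connected Lie group by a closed subgroup $\mathcal K$, then $d$ and $\ell$ are bounded in terms of $X$ alone. Indeed, $A$ is finitely generated and $G$ is a central extension of the finite group $\pi_0(\mathcal K)$. Thus $d$ is bounded by the number of generators of $A$, and $\ell$ by the number of prime factors of $|\pi_0(\mathcal K)|$, counted with multiplicity. The bound does not involve the knot types or the sizes of the charges.

\begin{proof}
Enlarge the $k$ sets to a partition of the pieces into \emph{blocks} $U_1,\dots,U_k$. We first show that $\delta(\Psi,\Psi')=0$ implies $\Psi\sim\Psi'$.

\emph{Step 1: matching the monodromy.} Choose any matching that respects species. After inserting closed chains, we may assume that the chains joining matched pieces have total weight exactly $0\in W$. By Lemma \ref{NormalLem}, after motions of the pieces,
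\begin{equation}\label{FormEq}
f_i'=h_if_i+t_i,\qquad h_i\in H .
\end{equation}
A slide of piece $i$ in $\Psi'$ preserves this form and the vanishing of the total weight. It multiplies $h_i$ on the left by the monodromy of the loop used and leaves the other $h_j$ unchanged.

Some set $U'$ of at most $\ell$ pieces of $\Psi'$ generates $H$ modulo its center. Since $k>\ell$, some block, say $U_1$, is disjoint from $U'$. Slides along loops in $U'$ make $h_i$ central for all $i\in U_1$, after which $U_1$ generates $H$ in $\Psi'$. Slides along loops in $U_1$ then make $h_i=1$ for all $i\notin U_1$. Finally, slides along loops in $U_2$ do the same for $i\in U_1$. We now have $\Psi'=\Psi+t$ with $\rho_*t=0$ in $W$.

\emph{Step 2: matching the charges.} Define the right $R$-modules
\[
P_i=I_{\pi_1(C_i)}\otimes_{\Zb\pi_1(C_i)}R,\qquad Z=\ker\Big(\bigoplus_iP_i\to I\Big).
\]
The sum of the $P_i$ over each block maps onto $I$, because the block generates $H$. By right exactness, $t$ is the image of an element of $Z\otimes_RM$.

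Recall the exact sequence of Crowell \cite{Crowell}: for a surjection $\Gamma\to H$, the kernel of $I_\Gamma\otimes_{\Zb\Gamma}R\to I$ consists of the elements $(w-1)\otimes1$ with $w\in\ker(\Gamma\to H)$. Apply it to the free product of the $\pi_1(C_j)$ with $j\neq i$. Every $z\in Z$ with $z_i=0$ then comes from a loop in these pieces with trivial monodromy. By \eqref{SlideEq}, a slide of piece $i$ adds $z\otimes q_i$ to the configuration, where $q_i$ is the current charge. By \eqref{InfEq}, we can also add $-z\otimes Q$ for any $z\in Z$.

Adjoin to one of the blocks a formal piece with $P_0=0$ and $q_0=-Q$. We are now in the setting of Appendix \ref{AlgSect}, and all the moves considered there are realized by motions. The charges of both configurations generate $M$, so Proposition \ref{AlgProp}(a) gives $\Psi\sim\Psi'$. The resulting motion realizes the matching chosen in Step 1.

\emph{Step 3: realizing every value.} Let $\omega\in W$. Among the $t\in\bigoplus_iP_i\otimes_RM$ with $\rho_*t=\omega$, choose one for which the subgroup $L\subset M$ generated by the block charges of $\Psi+t$ is maximal. Here the block charges are $Q_a=\sum_{i\in U_a}q_i$, with no formal piece included.

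Suppose that $u\in IM\setminus L$. As $k-1>d$, Lemma \ref{LatticeLem}(a) gives a relation $\sum_{a<k}\kappa_aQ_a=0$ with $\gcd(\kappa_a)=1$. Choose integers $v_a$ with $\sum_{a<k}\kappa_av_a=1$ and $\sum_{a\le k}v_a=0$. Adding a suitable element of $Z\otimes_RM$ to $t$ changes each $Q_a$ by $v_au$. This replaces $L$ by $L+\Zb u$, a contradiction. Hence $L\supset IM$.

The charges of $\Psi+t$ agree with those of $\Psi$ modulo $IM$, so they generate $M$. Thus $\Psi+t$ has the required invariants and has refined charge $\omega$. It also satisfies the hypothesis of the theorem, so by Steps 1 and 2 it is equivalent to every configuration with refined charge $\omega$. The last assertion follows from \eqref{WEq}.
\end{proof}

All the hypotheses can be removed if neutral rings are available as catalysts. Choose finitely many meridians that generate $\pi$. Let $\mathcal S$ be the collection of neutral rings with the corresponding vorticities.

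\begin{thm}\label{StableThm}
Let $X$ be arbitrary, and let $\Psi$ and $\Psi'$ have the same $H$ and $M$. They have the same species and satisfy $\delta(\Psi,\Psi')=0$ if and only if they become equivalent when sufficiently many copies of $\mathcal S$ are added to both.
\end{thm}

\begin{proof}
Adding $\mathcal S$ does not change $H$ or $M$. It does not change $N$ either. Indeed, let $\mu$ be a meridian of a piece $f$, with $\rho(\mu)=g$, and let $gm=m$. Then $(\mu-1)\otimes m$ is a cycle that can be pushed into a boundary torus, so it acts trivially on $f$. Hence the elements \eqref{NeutralEq} already lie in $N$. The ``if'' part now follows from Proposition \ref{InvProp}.

Conversely, arrange \eqref{FormEq} with total weight zero, and add one copy of $\mathcal S$. Slides through its rings make all $h_i=1$. Regard the whole system as one block and each further copy of $\mathcal S$ as a new block. Step 2 above then applies, with Proposition \ref{AlgProp}(b) in place of (a).
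\end{proof}

\section{Examples}\label{ExSect}

In this section, we apply the classification to the order parameter spaces listed in Ref.~\cite{AM}, and we test the bound \eqref{BoundEq}. One observation is used repeatedly. If $H=\Zb_2$ acts by $-1$ on a torsion-free $M$, then $\partial:W\to M$ is injective. In that case $\delta=0$ just means $Q=Q'$.

\subsection{Nematics and superfluids}

Consider the uniaxial nematic, the spin-1 polar phase, the spin-2 uniaxial nematic phase, and dipole-free $^3$He-A. In all four, $G$ is abelian and acts on $A=\Zb$ by signs \cite{AM}. An Alice ring is a ring whose vorticity acts by $-1$. We \emph{label} each ring by $\{g,g^{-1}\}$ and give all monopoles one further label. Without Alice rings, slides have no effect. With them, the answer is as follows.

\begin{cor}\label{NematicCor}
Consider monopoles and unknotted, unlinked rings in one of these media, with Alice rings numbered $1,\dots,\nu$, where $\nu\ge1$. Put
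\[
E=\begin{cases}\gcd(Q,q_{\nu+1},\dots,q_n),&\nu\le2,\\ \gcd(q_1,\dots,q_n),&\nu\ge3.\end{cases}
\]
A complete set of invariants consists of $Q$, $E$, and the unordered labeled lists
\[
(\pm q_i\bmod 2E)_{i\le\nu},\qquad(|q_j|)_{j>\nu}.
\]
Without a basepoint, $Q$ is replaced by $|Q|$.
\end{cor}

\begin{proof}
By \eqref{RingEq}, the only slides that act nontrivially are $q_i\mapsto-q_i$, $q_j\mapsto q_j+2q_i$, with $j\le\nu$ and $j\ne i$. They preserve the listed data. For $\nu=2$, this uses $q_1+q_2\equiv0\bmod E$.

Conversely, use slides to make the $q_j$ with $j>\nu$ agree. For $\nu=1$, the total charge then determines $q_1$.

For $\nu=2$, it remains to adjust $q_1$. Passing defect $j>2$ through both rings shifts $q_1$ by $\pm2q_j$ and restores $q_j$. Passing either ring through the other gives $q_1\mapsto-q_1$ or $q_1\mapsto2(Q-\sum_{j>2}q_j)-q_1$. Together these generate all maps $q_1\mapsto\pm q_1+2Em$ with $m\in\Zb$.

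For $\nu\ge3$, the moves act on the charges exactly as they do for $X=\RP^2$. There, Theorem \ref{MainThm} applies with $M=E\Zb$, $d=1$, and $k=3$, and its proof realizes a matching that respects the labels.
\end{proof}

In particular, the pairs $(q,1-q)$ of the Introduction are all equivalent. The pairs $(1,4)$ and $(3,2)$ are inequivalent, but they become equivalent when a neutral Alice ring is added.

Knotted cores lead to an equally short answer.

\begin{cor}
In a uniaxial nematic, consider configurations whose pieces are monopoles and at least three disclination knots, and whose charges have greatest common divisor $1$. They are classified by $Q$, the absolute values of the monopole charges, and the list of knot types, each with the parity of its charge.
\end{cor}

\begin{proof}
Here $M=A=\Zb$, and we only need the species of a knot. Let $T$ be its boundary torus. The cokernel of $H_1(C_i,*;A)\to H_1(C_i,\partial C_i;A)$ is $H_0(T;A)=\Zb_2$. So the operations (c) have two orbits on the fields around a given knot. All three operations preserve the parity of the charge. Both parities occur, since a tube from $\partial B_i$ to $T$ can change the charge by any integer. Now apply Theorem \ref{MainThm}.
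\end{proof}

The textures around a fixed knot are indexed by the homology of its double branched cover \cite{MA}. In the situation of the corollary, motion erases these distinctions.

\subsection{Optimality of the bound}

For every $d\ge1$, the number $d+2$ in \eqref{BoundEq} cannot be lowered. Let $X=(S^2)^d/\Zb_2$, where $\Zb_2$ acts antipodally on all factors. Then $G=\Zb_2$ acts by $-1$ on $A=\Zb^d$. In the standard basis $\epsilon_i$, take $d+1$ Alice rings with
\[
q_1=u\epsilon_1,\qquad q_i=\epsilon_i\ \ (2\le i\le d),\qquad Q=5\epsilon_1 .
\]
The choices $u=1$ and $u=3$ give the same $H$, the same $M=A$, the same species, and $\delta=0$.

Because $Q\equiv0\bmod5$, the determinants formed from any $d$ of the charges agree modulo $5$ up to sign. A slide through ring $j$ only changes the sign of the determinant that omits $q_j$. Thus $\pm u\bmod5$ is conserved, and the two configurations are inequivalent.

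\subsection{A hidden conserved charge}

The refinement of the total charge is needed in the $\SO(10)$ toy model of Ref.~\cite{AM}. There $G=S_5$ permutes the coordinates of $A=\Zb^5_{\mathrm{even}}$, the lattice of vectors with even sum. Theorem \ref{MainThm} applies to this model whenever $k\ge7$.

Let $H$ be the Klein four-group generated by $\alpha=(12)(34)$ and $\beta=(13)(24)$. Identify $R$ with the span of the first four coordinates by $h\mapsto\epsilon_{h(1)}$, so that $I\subset A$. Let both $\Psi$ and $\Psi'$ contain two monopoles, of charges $\alpha-1$ and $\beta-1$. In addition, give them the rings
\[
\Psi:\ (\alpha,0),\ (\beta,0),\qquad\Psi':\ (\alpha,u),\ (\beta,-u),
\]
where $u=(\alpha-1)(\beta-1)=(1,-1,-1,1,0)$. The two configurations have the same $H$, the same $M=I$, the same species, and the same total charge. Their refined charge is
\begin{equation}
\delta=(\alpha-1)\otimes(\beta-1)-(\beta-1)\otimes(\alpha-1).
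\end{equation}

We claim that $N=0$. The monopole charges have trivial stabilizers in $H$. If $g\neq1$ fixes $m\in I$, then $m=(1+g)m'$ with $m'\in I$, so \eqref{NeutralEq} equals $(g^2-1)\otimes m'=0$. This proves the claim.

The map $W\to I/I^2\otimes I/I^2=H\otimes H$ sends $\delta$ to $\alpha\otimes\beta-\beta\otimes\alpha\ne0$. Hence $\Psi\not\sim\Psi'$, and this persists however many neutral rings with vorticities in $H$ are added. The hidden charge lies in
\[
H_1(H;I)\cong H_2(H;\Zb)\cong\Zb_2,
\]
the Schur multiplier of $H$. With the two monopoles and at least five rings of each of the two species, Theorem \ref{MainThm} applies with $d=3$ and $\ell=0$. There are then exactly two classes for each attainable total charge.

\section{Conclusions}

We classified monopoles, rings, and knotted defects with moving cores. The conserved data are the monodromy group, the charge module, the species, and a refined charge that extends the total charge by $H_1(H;M)/N$. They are complete above the threshold \eqref{BoundEq}, and they are complete for every order parameter space once neutral rings are added. For monopoles and unlinked rings in the four condensed-matter phases considered, the classification holds for any number of defects.

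Below the threshold, further invariants can occur, as the determinant example shows. For general $X$, our description of that range is limited to the moves of Proposition \ref{MovesProp} and to Theorem \ref{StableThm}. We have not shown that the term $\ell+1$ in \eqref{BoundEq} is optimal. Finally, the species of a knotted piece depends on the motions of that piece, which must be determined for each link separately.

\appendix

\section{Pushing a boundary sphere}\label{PushSect}

In this section, we prove the formula used in Proposition \ref{MovesProp}. Let $Y$ be a compact connected oriented 3-manifold, and cap a boundary sphere $\Sigma$ with a ball $D$. Let $V\subset Y\cup D$ be a solid torus that contains $D$ in its interior, misses the basepoint, and has core representing $w$. Carrying $D$ once around $V$ gives a diffeomorphism $\varphi$ that is the identity on $D$ and outside $V$. We choose the direction so that $\varphi$ prefixes $w$ to the path from the basepoint to $\Sigma$.

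\begin{lem}\label{PushLem}
Let $f:Y\to X$ have class $q$ on $\Sigma$, taken with the boundary orientation. Then $f\circ\varphi$ is homotopic, as a pointed map, to $f+(w-1)\otimes q$, where the tube runs along $w$ with both ends on $\Sigma$.
\end{lem}

\begin{proof}
Let $\Delta$ be a meridian disk of $V$ that misses $D$. Then $Y$ deformation retracts onto $(Y\setminus\mathrm{int}\,V)\cup\Delta$. The maps $f\circ\varphi$ and $f$ agree outside $V$, so their difference cochain is supported on $\Delta$. Its value is the image under $f$ of the sphere formed by $\varphi(\Delta)$ and $\Delta$.

Now $V\setminus\mathrm{int}\,D\simeq S^1\vee S^2$, and its second homotopy group is the free $\Zb[w^{\pm1}]$-module on $\Sigma$. The difference is therefore dual to $(w-1)\otimes uq$, where $u\in\Zb[w^{\pm1}]$ is independent of $Y$ and $f$. To find $u$, take $f$ to be the identity of $V\setminus\mathrm{int}\,D$. The map $\varphi$ changes the class of $\Sigma$ from $q$ to $wq$, whereas the tube changes it by $(w-1)uq$. Hence $u=1$.
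\end{proof}

\section{Redistribution of charges}\label{AlgSect}

In this section, we prove the algebraic statement behind both theorems. Let $H$ be a group, $R=\Zb H$, $I=I_H$, and let $M$ be a left $R$-module. Tensor products are over $R$. We use the same notation for $Z\otimes M'$, with $M'\subset M$, and for its image in $Z\otimes M$.

We are given finitely many right $R$-modules $P_i$ with maps $\partial:P_i\to I$. The indices are partitioned into blocks $U_1,\dots,U_k$, and $\bigoplus_{i\in U_a}P_i\to I$ is onto for each $a$. We are also given $q_i\in M$ with $\sum_iq_i=0$. Put $Z=\ker(\bigoplus_iP_i\to I)$.

A \emph{state} is an element $t\in Z\otimes M$. Its charges are $q_i(t)=q_i+\partial_it$, where $\partial_i(z\otimes m)=(\partial z_i)m$. It is \emph{generating} if its charges generate $M$ over $R$. A \emph{move} is
\begin{equation}
t\mapsto t+z\otimes q_i(t),\qquad z\in Z,\quad z_i=0 .
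\end{equation}
A move fixes $q_i(t)$, so it is invertible and takes generating states to generating states. We write $t\sim t'$ if moves connect $t$ to $t'$.

\begin{prop}\label{AlgProp}
Let $t$ and $t'$ be generating states.
\begin{enumerate}
\item[(a)] If $M$ is generated by $d\ge1$ elements as an abelian group and $k\ge d+2$, then $t\sim t'$.
\item[(b)] If $H$ is finitely generated, then $t\sim t'$ after sufficiently many blocks with all charges zero are adjoined.
\end{enumerate}
\end{prop}

Let $\Lambda$ be the lattice of rank $k-1$ generated by $e_1,\dots,e_k$ with the relation $\sum_ae_a=0$. A vector of a lattice is \emph{primitive} if it belongs to a basis. Define maps linear in $\Lambda$ by
\[
c_t(e_a)=\sum_{i\in U_a}q_i(t),\qquad\langle z,e_a\rangle=\sum_{i\in U_a}\partial z_i .
\]
The induced map $Z\to\Hom(\Lambda,I)$ is onto, and
\begin{equation}
c_{t+z\otimes m}(\lambda)=c_t(\lambda)+\langle z,\lambda\rangle m .
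\end{equation}
A \emph{transvection along} $\lambda$ is a map $t\mapsto t+z\otimes c_t(\lambda)$ with $\langle z,\lambda\rangle=0$. We call $\lambda$ \emph{admissible} if every transvection along $\lambda$ takes each state to an equivalent one.

\begin{lem}\label{AdmLem}
Each $e_a$ is admissible. If $k\ge4$, every primitive vector is admissible.
\end{lem}

\begin{proof}
If $z$ vanishes on a set $S$ of indices, successive moves add $z\otimes\sum_{i\in S}q_i(t)$. If $\langle z,e_a\rangle=0$, the parts of $z$ on and off $U_a$ both lie in $Z$. Treat the part off $U_a$ with $S=U_a$. Treat the other part with the complement of $U_a$, whose total charge is $-c_t(e_a)$. Thus $e_a$ is admissible.

Let $k\ge4$. Suppose that $\lambda_1,\dots,\lambda_k$ are admissible, have sum zero, and generate $\Lambda$. If $z$ is orthogonal to several admissible vectors, we can add $z\otimes c_t(\lambda)$ for any $\lambda$ in their integer span.

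Let $z$ be orthogonal to $\lambda_1+\lambda_2$, and put $y=\langle z,\lambda_1\rangle$. Choose $z'$ whose pairings with the $\lambda_a$ are $(y,-y,0,\dots,0)$. Then $z-z'$ is orthogonal to $\lambda_1$ and $\lambda_2$, and $z'$ is orthogonal to $\lambda_3,\dots,\lambda_k$. Hence $\lambda_1+\lambda_2$ is admissible, and likewise every $\lambda_a+\lambda_b$ with $a\ne b$.

For $\lambda_1-\lambda_2$, choose $z'$ with pairings $(y,y,-y,-y,0,\dots,0)$ instead. It is orthogonal to $\lambda_1+\lambda_3$ and $\lambda_2+\lambda_3$, so $\lambda_1-\lambda_2$ is admissible too.

Consequently, for distinct $a,b<k$, replacing $(\lambda_a,\lambda_k)$ by $(\lambda_a\pm\lambda_b,\lambda_k\mp\lambda_b)$ preserves our hypotheses. These operations generate $\mathrm{SL}_{k-1}(\Zb)$, which is transitive on primitive vectors.
\end{proof}

\begin{lem}\label{SpanLem}
Let $k\ge2$. If $t$ is generating and $c_t$ vanishes on a primitive vector $\kappa$, then every state is congruent modulo $Z\otimes IM$ to a state equivalent to $t$.
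\end{lem}

\begin{proof}
The charges of all states agree modulo $IM$. It therefore suffices to show that the elements $z\otimes q_i(t)$ with $z_i=0$ generate $Z\otimes M$. Let $T$ be the quotient by these elements.

The class of $z\otimes q_i(t)$ in $T$ depends only on $z_i$, which can be any element of $P_i$. This defines additive maps $\theta_i:P_i\to T$, whose images generate $T$. Since the charges sum to zero, $\sum_i\theta_i$ vanishes on $Z$. It thus factors through a surjection $\theta:I\to T$, and the class of $z\otimes c_t(\lambda)$ is $\theta(\langle z,\lambda\rangle)$. For $\lambda=\kappa$ this class is zero, while $\langle z,\kappa\rangle$ ranges over all of $I$. Hence $T=0$.
\end{proof}

\begin{lem}\label{LatticeLem}
Let $F$ be a subgroup of $\Zb^s$.
\begin{enumerate}
\item[(a)] If $\Zb^s/F$ is generated by fewer than $s$ elements, then $F$ contains a primitive vector.
\item[(b)] If $F$ contains a primitive vector and has rank at least $2$, then for each primitive $e$ there is a homomorphism $\phi:\Zb^s\to\Zb$ with $\phi(e)=1$ and $\phi(F)=\Zb$.
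\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the Smith normal form.

For (b), apply the Smith normal form to the nonzero image of $F$ in $\Zb^s/\Zb e$. We obtain $n\ge1$ and a functional $\psi$ with $F\subset\Zb e+n\Zb^s$, $\psi(e)=0$, and $\psi(F)=n\Zb$. Write $F=F_0\oplus\Zb y$, where $F_0=F\cap\ker\psi\neq0$ and $\psi(y)=n$.

The functionals with $\phi(e)=1$ span the dual lattice, so one of them has $\phi(F_0)=m\Zb\ne0$. Its value on a primitive vector of $F$ is prime to $n$. Hence $\gcd(m,\phi(y),n)=1$. Let $j$ be the product of the primes that divide $m$ but not $\phi(y)$. Then $\phi(y)+jn$ is prime to $m$, and $\phi+j\psi$ is the required functional.
\end{proof}

\begin{lem}\label{LoadLem}
Assume the hypotheses of Proposition \ref{AlgProp}(a), and let $J$ be $R$ or $I$. Moves with $z\in ZJ$ take any generating state $t$ to a state $s$ with $c_s(\Lambda)=c_t(\Lambda)+IJM$.
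\end{lem}

\begin{proof}
Write $c=c_s$ and $L=c(\Lambda)$. These moves preserve $L+IJM$. Choose a reachable state with $L$ maximal, and among the states with that $L$, one with the fewest vanishing $c(e_a)$. We must show that $IJq_i(s)\subset L$ for all $i$.

Suppose that $u\in IJq_i(s)\setminus L$, with $i\in U_b$. Put $\bar\Lambda=\Lambda/\Zb e_b$. For any $v\in\Hom(\bar\Lambda,\Zb)$, an allowed move with $z$ vanishing on $U_b$ replaces $c$ by $c+v(\cdot)u$. Let $F$ be the kernel of
\[
\bar\Lambda\oplus\Zb\to M/\Zb c(e_b),\qquad(\lambda,j)\mapsto c(\lambda)+ju .
\]
The source has rank $k-1>d$, so $F$ contains a primitive vector.

If $F$ has rank at least $2$, choose $\phi$ with $\phi(0,1)=1$ and $\phi(F)=\Zb$. Then $\ker\phi$ is the graph of some $v$, and $\ker\phi+F=\bar\Lambda\oplus\Zb$. The corresponding move enlarges $L$ to $L+\Zb u$, a contradiction.

So $F$ has rank one, and $M/\Zb c(e_b)$ has rank at least $k-2\ge d$. This forces $M\cong\Zb^d$ and $c(e_b)=0$.

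Suppose next that $0\ne u'\in IJq_j(s)$ for some $j\notin U_b$. A move then adds a large multiple of $u'$ to $c(e_b)$ and subtracts it from the charge of a third block, not containing $j$. The new $L$ contains the old one, and fewer block charges vanish. This again contradicts our choice.

Hence $IJq_j(s)=0$ for all $j\notin U_b$, and so $IJL=0$. As $IJM\ne0$ and $M\cong\Zb^d$, the rank of $L$ is less than $d$. Therefore $c$ vanishes on a primitive $\kappa\in\bar\Lambda$. Any $v$ with $v(\kappa)=1$ enlarges $L$ to $L+\Zb u$, a final contradiction.
\end{proof}

The next lemma uses only a right module $Z$, a lattice $\Lambda$, a surjection $Z\to\Hom(\Lambda,I)$, and a homomorphism $c_0:\Lambda\to M$. These data suffice to define $c_t$ and the transvections.

\begin{lem}\label{IndLem}
Let $\Lambda$ have rank $r\ge2$, and let $M$ be generated by $r-1$ elements as an abelian group. If $c_t$ and $c_{t'}$ are onto, then transvections along primitive vectors connect $t$ to $t'$. If $r=2$, transvections along any three vectors $e_1,e_2,e_3$ that generate $\Lambda$ and have sum zero suffice.
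\end{lem}

\begin{proof}
Write $Z^\lambda$ for the submodule of $Z$ orthogonal to $\lambda$.

\emph{The case $r=2$.} Here $M$ is cyclic, and $Z=Z^{e_a}+Z^{e_b}$ for $a\ne b$. If $c_t(e_a)$ and $c_{t'}(e_b)$ each generate $M$, then
\[
t'-t=z\otimes c_t(e_a)+z'\otimes c_{t'}(e_b)
\]
with $z\in Z^{e_a}$ and $z'\in Z^{e_b}$. Two transvections then connect the states. So it is enough to arrange that, in each state, two of the three $c(e_a)$ are generators.

If $M$ is finite, we can treat its primary components separately, by multiplying $z$ by suitable integers. In a cyclic group of prime-power order, a generating triple with sum zero always contains two generators.

If $M=\Zb$, then $H$ acts by signs, so $IM$ is $2\Zb$ or $0$. Suppose that $IM=2\Zb$. Up to order and overall sign, a triple with no zero entry is $(m,m',-m-m')$ with $0<m\le m'$. A transvection changes it to $(m,m'-2m,m-m')$, which lowers the largest absolute value. We eventually reach a permutation of $(1,-1,0)$.

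Suppose that $IM=0$. The integers $n_a=c(e_a)$ are then independent of the state and pairwise coprime. The subgroup $\sum_an_aZ^{e_a}$ contains $n_an_bZ$ for all $a\neq b$, so it equals $Z$. Transvections therefore give all translations.

\emph{The case $r\ge3$.} We first find a primitive $e$ and a functional $\phi$ such that $M/\Zb c_{t'}(e)$ is generated by $r-2$ elements, $\phi(e)=1$, and $\phi(\ker c_t)=\Zb$. By Lemma \ref{LatticeLem}(a), there are primitive vectors $\kappa\in\ker c_t$ and $\kappa'\in\ker c_{t'}$. Choose a basis of $\Lambda$ whose first two vectors span a sublattice containing $\kappa$ and $\kappa'$, and let $e$ be its third vector. Both $(e,\kappa')$ and $(e,\kappa)$ extend to bases of $\Lambda$. The first extension gives the bound on generators. The second gives $\phi$ with $\phi(e)=\phi(\kappa)=1$.

It follows that $c_t$ maps $\Lambda'=\ker\phi$ onto $M$. For a basis $\lambda_j$ of $\Lambda'$, we can thus write
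\[
\langle t'-t,e\rangle=\sum_jy_j\otimes c_t(\lambda_j)\in I\otimes M .
\]
Choose $z_j$ orthogonal to $\Lambda'$ with $\langle z_j,e\rangle=y_j$. The transvections along the $\lambda_j$ given by the $z_j$ leave $c_t|_{\Lambda'}$ unchanged, and they achieve $\langle t'-t,e\rangle=0$. Now $c_t(e)=c_{t'}(e)=:m$. By right exactness, $t'-t$ comes from $Z^e\otimes M$.

Apply induction to $Z^e$, $\Lambda/\Zb e$, and $M/Rm$, with $c_0$ induced by $c_t$. Primitive vectors of $\Lambda/\Zb e$ lift to primitive vectors of $\Lambda$, so the resulting transvections lift, and they preserve $c(e)=m$. They bring $t$ to a state that differs from $t'$ by $z\otimes m$ with $z\in Z^e$. One transvection along $e$ removes this difference.
\end{proof}

\begin{proof}[Proof of Proposition \ref{AlgProp}]
(a) The submodule $M_1=c_t(\Lambda)+IM$ does not depend on the state. We proceed in three steps.
\begin{enumerate}
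\item By Lemma \ref{LoadLem} with $J=R$, move $t'$ so that $c_{t'}(\Lambda)=M_1$.
\item As $k-1>d$, the map $c_t$ vanishes on a primitive vector. By Lemma \ref{SpanLem}, move $t$ so that $t'-t\in Z\otimes IM$. Then $c_t\equiv c_{t'}$ modulo $I^2M$, so $c_t(\Lambda)+I^2M=M_1$.
\item By Lemma \ref{LoadLem} with $J=I$, move $t$ so that $c_t(\Lambda)=M_1$. These moves preserve the condition $t'-t\in Z\otimes IM$.
\end{enumerate}
Now $t'-t$ comes from $Z\otimes M_1$. Apply Lemma \ref{IndLem} to $M_1$ with $c_0=c_t$. By Lemma \ref{AdmLem}, the resulting transvections are equivalences.

(b) Call a newly adjoined block \emph{fresh}. For $J=R$ or $I$, the left ideal $IJ$ is finitely generated. So $IJM$ is generated over $R$ by finitely many elements $u\in IJq_i(t)$. For each of them, adjoin two fresh blocks and give them the charges $u$ and $-u$ by a move with $z\in ZJ$. This replaces Lemma \ref{LoadLem}, with $Rc(\Lambda)$ in place of $c(\Lambda)$. One fresh block also supplies the primitive vector needed in Lemma \ref{SpanLem}.

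The three steps of (a) can therefore be repeated. Afterwards, $c_t(\Lambda)$ and $c_{t'}(\Lambda)$ both generate $M_1$ over $R$, and $t'-t\in Z\otimes M_1$.

If there are now $k$ blocks, adjoin $k+1$ fresh ones. The vectors $e_a$ and $e_a'=e_a+e_{k+a}$, for $a\le k$, form a basis of the new lattice. Hence $Z=Z'+Z''$, where $Z'$ is orthogonal to all these $e_a$ and $Z''$ to all the $e_a'$. Since $c_{t'}(e_a')=c_{t'}(e_a)$, we can write
\[
t'-t=\sum_{a\le k}z_a'\otimes c_t(e_a)+\sum_{a\le k}z_a''\otimes c_{t'}(e_a'),
\]
with $z_a'\in Z'$ and $z_a''\in Z''$. By Lemma \ref{AdmLem}, we may add the first sum to $t$ and subtract the second from $t'$. The results coincide.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Mermin} N. D. Mermin, Rev. Mod. Phys. \textbf{51}, 591 (1979).
\bibitem{BLP} M. Bucher, H.-K. Lo, and J. Preskill, Nucl. Phys. B \textbf{386}, 3 (1992).
\bibitem{Kobayashi} S. Kobayashi, M. Kobayashi, Y. Kawaguchi, M. Nitta, and M. Ueda, Nucl. Phys. B \textbf{856}, 577 (2012).
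\bibitem{ACMK} G. P. Alexander, B. G. Chen, E. A. Matsumoto, and R. D. Kamien, Rev. Mod. Phys. \textbf{84}, 497 (2012).
\bibitem{VM} G. E. Volovik and V. P. Mineev, Sov. Phys. JETP \textbf{45}, 1186 (1977).
\bibitem{NHM} H. Nakanishi, K. Hayashi, and H. Mori, Commun. Math. Phys. \textbf{117}, 203 (1988).
\bibitem{AM} T. Annala and M. M\"ott\"onen, \emph{Charge ambiguity and splitting of monopoles}, arXiv:2109.02892.
\bibitem{MA} T. Machon and G. P. Alexander, Phys. Rev. Lett. \textbf{113}, 027801 (2014); \emph{Global defect topology in nematic liquid crystals}, arXiv:1604.03429.
\bibitem{Olum} P. Olum, Ann. of Math. \textbf{52}, 1 (1950).
\bibitem{AP} J. P. Ang and A. Prakash, \emph{Higher categorical groups and the classification of topological defects and textures}, arXiv:1810.12965.
\bibitem{AZM} T. Annala, R. Zamora-Zamora, and M. M\"ott\"onen, \emph{Topologically protected vortex knots and links}, arXiv:2204.03612.
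\bibitem{NKTK} Y. Nozaki, T. K\'alm\'an, M. Teragaito, and Y. Koda, \emph{Homotopy classification of knotted defects in ordered media}, arXiv:2402.16079.
\bibitem{ZA} R. Zahedigolpayegani and T. Annala, \emph{Protection group of colored links}, arXiv:2611.23519.
\bibitem{BB} R. Boyd and C. Bregman, \emph{Embedding spaces of split links}, arXiv:2207.00619.
\bibitem{BFM} A. Bullivant, J. Faria Martins, and P. Martin, \emph{Representations of the loop braid group and Aharonov--Bohm like effects in discrete (3+1)-dimensional higher gauge theory}, arXiv:1807.09551.
\bibitem{DFM} C. Damiani, J. Faria Martins, and P. P. Martin, \emph{On a canonical lift of Artin's representation to loop braid groups}, arXiv:1912.11898.
\bibitem{PS} M. Palmer and A. Souli\'e, \emph{The Burau representations of loop braid groups}, arXiv:2109.11468.
\bibitem{FV} M. D. Fried and H. V\"olklein, Math. Ann. \textbf{290}, 771 (1991), Appendix.
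\bibitem{Wood} M. M. Wood, Res. Math. Sci. \textbf{8}, 21 (2021).
\bibitem{Bass} H. Bass, Publ. Math. IH\'ES \textbf{22}, 5 (1964).
\bibitem{Gaschutz} W. Gasch\"utz, Math. Nachr. \textbf{14}, 249 (1955).
\bibitem{Cerf} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Mathematics 53 (Springer, 1968).
\bibitem{Crowell} R. H. Crowell, Nagoya Math. J. \textbf{19}, 27 (1961).
\end{thebibliography}

\end{document}
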